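\documentclass[aps,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{property}{Property}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\rhovac{\rho_{\rm vac}}
\def\CL{{\cal L}}
\def\CW{{\cal W}}
\def\Ex{\mathbb{E}}
\def\Tr{{\rm Tr}\,}
\def\half{\tfrac12}
\def\nobull{\medskip\noindent $\bullet$ ~~}

\begin{document}

\title{Vacuum energy density from thermodynamics without integrability:\\
$\phi^4$ theory in two, three and four spacetime dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LeClair has proposed that the vacuum energy density $\rhovac$ of a quantum field theory can be read off from the temperature independent term in its high temperature expansion. The analytic evidence comes from free fields and from integrable models in $D=2$. We prove the precise relation between the pressure $p$ and $\rhovac$ for the non-integrable potential $\lambda\phi^4/4+\mu\phi^2/2-h\phi$. At high temperature, $p$ equals $\rhovac$ plus a quadratic polynomial in $\mu$ that does not depend on $h$, with a bounded remainder. For $D=2,3$ this holds at all couplings, including the critical point and the broken phase, and the remainder vanishes as $T\to\infty$. For $D=4$ it holds for the weakly coupled lattice theory in a window of temperatures below the cut-off. Thermodynamics thus determines $\rhovac$ up to its usual counterterms. The original prescription needs two corrections. Its sign must be reversed, and a thermal zero mode term must be removed, which is asymptotically $0.0345\,\mu^2/\lambda$, $\mu^2/(12\lambda\log (T/\lambda))$ and $\mu^2/(16\pi\sqrt\lambda)$ for $D=2,3,4$. The proof also establishes symmetry restoration in $D=3$ at every coupling, with the exact asymptotics of the susceptibility.
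\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the vacuum energy density $\rhovac=\langle T_{00}\rangle$ of an interacting quantum field theory (QFT) in $D=d+1$ flat spacetime dimensions. We ask how much of it can be recovered from the equation of state.

A single anharmonic oscillator shows why there should be a connection. Thermal measurements only involve energies above the ground state energy $E_0$, so they determine
\beq
T\log\Tr e^{-(H-E_0)/T}=E_0+T\log \Tr e^{-H/T}.
\eeq
At high temperature the last term is semi-classical and can be computed without knowing the ground state. What is left over is $E_0$. In QFT the last term is harder, because the zero Matsubara mode survives as an interacting field theory in one dimension less.

LeClair \cite{LeClair} proposed to define $\rhovac$ in any dimension as the $T^0$ term in the high temperature expansion of ${\cal F}=-p$. He evaluated this term for free fields in $D=2,3,4$ and for integrable models in $D=2$, and estimated it for QCD by a fit to lattice data. For integrable models it is the bulk term of the Thermodynamic Bethe Ansatz, whose relation to the vacuum energy goes back to Zamolodchikov \cite{Zamo,KlassenMelzer}. A saddle point estimate for $\phi^4$ theory appears in \cite{LeClairPhi4}. A later form factor prescription \cite{LeClairFF} reproduces the integrable results and is conjectured to extend to $D=4$. We know of no proof of a thermodynamic formula for $\rhovac$ in a non-integrable model, or in an interacting model with $D>2$.

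Here we prove such formulas for $\phi^4$ theory. Some of the physics is familiar. The leading correction to the pressure in $D=2$, of order $T^{4/3}$, was obtained from the anharmonic oscillator by Delacr\'etaz, Fitzpatrick, Katz and Walters \cite{DFKW}. We need the expansion through order $T^0$ and a bound on the error. The thermal masses in $D=4$ \cite{DolanJackiw} and $D=3$ \cite{EinhornJones,DFKW} are known from resummed perturbation theory. We need non-perturbative control, which we obtain by adapting the continuity argument of Brydges, Fr\"ohlich and Sokal \cite{BFS} (see also \cite{BD}). That argument was designed for weak coupling or large mass. Expanding about the thermal mass, in a norm adapted to the thin cylinder, lets us reach theories that are strongly coupled or ordered at $T=0$.

In Section II we define the models, state the results and compare them with \cite{LeClair}. Section III treats $D=2$ in the spatially compactified channel. Section IV contains two estimates in the thermal channel that hold in any dimension, and Section V applies them to $D=3$ and $D=4$. We comment on the cosmological constant in the Conclusions.

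\section{Thermodynamic formula for the vacuum energy of an interacting theory}

\subsection{The models and the two channels}

Consider the euclidean action
\beq
\label{action}
S=\int d^Dx\,\Big(\half(\nabla\phi)^2+\half\mu_0\phi^2+\tfrac{\lambda}{4}\phi^4-h\phi\Big),\qquad \mu_0=\mu+a,\qquad\lambda>0,
\eeq
on a torus of size $\beta\times L^d$, where $\beta=1/T$. The parameters $\mu$ and $h$ are real, and the counterterm $a$ is independent of $\beta,L,\mu,h$. Let $H(L)$ be the hamiltonian and $E_0(L)$ its lowest eigenvalue. Define
\beq
\rhovac=\lim_{L\to\infty}\frac{E_0(L)}{L^d},\qquad
f=-\lim_{L\to\infty}\frac{\log\Tr e^{-\beta H}}{\beta L^d},\qquad
p=\lim_{L\to\infty}\frac{\log\Tr e^{-\beta (H-E_0)}}{\beta L^d}.
\eeq
The existence of these thermodynamic limits is standard \cite{GRS,LP}. The pressure $p$ vanishes at $T=0$. It is the quantity given by the ideal gas formula, the Thermodynamic Bethe Ansatz and lattice QCD, and so it is the one evaluated in \cite{LeClair}. By definition
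\beq
\label{prf}
p=\rhovac-f ,
\eeq
so the task is to show that $f$ becomes simple at high temperature.

\medskip\noindent{\bf $D=2$.} We work in the continuum. Fix a reference mass $\kappa>0$ and let $\omega_k=\sqrt{k^2+\kappa^2}$. As in \cite{RV},
\beq
\label{H2}
H(L)=H_0+E_C(L)+\int_0^L dx\,\Big(\tfrac{\mu-\kappa^2}{2}:\!\phi^2\!:+\tfrac\lambda4:\!\phi^4\!:-h\phi\Big),\qquad
E_C(L)=\int\frac{dk}{2\pi}\log(1-e^{-L\omega_k}).
\eeq
Here $H_0=\sum_k\omega_k a_k^\dagger a_k$, and the Wick ordering subtracts the contraction of the field of mass $\kappa$ on the infinite line. The Feynman-Kac formula on the torus gives $\Tr e^{-\beta H(L)}=\Tr e^{-LH(\beta)}$ \cite{HK,GRS}. This is the equality of the thermal and spatially compactified channels, called modularity in \cite{LeClair}. It implies
\beq
\label{modular}
f=E_0(\beta)/\beta .
\eeq

\medskip\noindent{\bf $D=3,4$.} We use a periodic lattice of spacing $\epsilon$, with $\beta/\epsilon\geq3$ an integer and transfer matrix $e^{-\epsilon H}$. Integrals, convolutions and norms $\|\cdot\|_r$ refer to $\epsilon^D\sum_x$. Let $C^\infty_M=(-\Delta+M^2)^{-1}$ on the infinite lattice and $\Sigma^\infty_M=\int (C_M^\infty)^3$. The counterterms are
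\beq
\label{counter}
a=-3\lambda C^\infty_\lambda(0)+6\lambda^2\Sigma^\infty_\lambda\quad(D=3),\qquad\qquad a=-3\lambda C_0^\infty(0)\quad(D=4).
\eeq
For $D=3$ this is the standard choice, with $\lambda$ serving as reference mass. Our estimates are uniform in $\epsilon$, so they pass to any continuum limit. The construction of that limit \cite{FO,Park} is neither used nor repeated here. For $D=4$ the continuum limit is gaussian \cite{ADC}, so the cut-off must be kept.

\subsection{Statement of the results}

Let $e(z)=e_0+e_1z+e_2z^2+\ldots$ be the ground state energy of $-\half\partial_x^2+\tfrac14x^4+\tfrac z2x^2$. Second order perturbation theory shows $e_2<0$. In our normalization the published values \cite{JK} are $e_0\approx0.4208$, $e_1\approx0.2281$, $e_2\approx-0.0345$. Throughout, $c$ denotes numerical constants that may change from line to line.

\begin{theorem}[$D=2$]
\label{thm2}
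Fix any $\lambda>0$ and real $\mu,h$. Set
\beq
s=(\lambda\beta^2)^{1/3},\qquad \ell=\frac1{2\pi}\Big(\log\frac{4\pi}{\kappa\beta}-\gamma_E\Big).
\eeq
Then as $\beta\to0$,
\beq
\label{main2}
p=\rhovac+\frac{\pi}{6\beta^2}-\frac{e_0\lambda}{s^2}-\frac{e_1(\mu-3\lambda\ell)}{s}-\frac{e_2(\mu-3\lambda\ell)^2}{\lambda}
-\frac{3\lambda\ell^2}{4}+\frac{\mu\ell}{2}+\frac{\kappa^2}{8\pi}+O\big(\beta^{2/3}|\log\beta|^3\big).
\eeq
\end{theorem}

In higher dimensions the result takes the form
\beq
\label{main}
p(T;\mu,h)=\rhovac(\mu,h)+A_0+A_1(\mu-\mu_*)+A_2(\mu-\mu_*)^2+R ,
\eeq
where $\mu_*$ is a reference point and the $A_j$ depend only on $T,\lambda,\epsilon,\mu_*$. We write $\chi=\int dx\,\langle\phi(0)\phi(x)\rangle$ for the thermal susceptibility at $h=0$. Statements about $\chi$ hold for all sufficiently large $L$.

\begin{theorem}[$D=3$]
\label{thm3}
Let $\CL=\log(T/\lambda)$ exceed a sufficiently large numerical constant. Then \eqref{main} holds for all $|\mu|,|\mu_*|\leq\lambda T$ and all $h$, with
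\beq
|R|\leq c\left(\frac{|\mu-\mu_*|^3}{\lambda^2T\CL^2}+\frac{h^2}{\lambda T\CL}\right),\qquad
A_2\simeq\frac{1}{12\lambda\CL},\qquad \chi\simeq\frac{4\pi}{3\lambda T\CL}.
\eeq
Here $\simeq$ means equality up to a factor $1+O(\log\CL/\CL)$. All constants are independent of $\epsilon$ and of the couplings.
\end{theorem}

\begin{theorem}[$D=4$]
\label{thm4}
Let $\delta>0$ be sufficiently small, $\epsilon T\leq\delta$ and $\lambda\leq\delta(\epsilon T)^2$. Then \eqref{main} holds for all $|\mu|,|\mu_*|\leq\delta\lambda T^2$ and all $h$, with
\beq
|R|\leq c\left(\frac{|\mu-\mu_*|^3}{\lambda^{3/2}T^2}+\frac{h^2}{\lambda T^2}\right),\qquad
A_2\simeq\frac{1}{16\pi\sqrt\lambda},\qquad \chi\simeq\frac{4}{\lambda T^2}.
\eeq
Here $\simeq$ means equality up to a factor that tends to $1$ uniformly as $\delta\to0$.
\end{theorem}

\subsection{Consequences}

\nobull {\bf $\rhovac$ as a limit.} Let $\nabla_uF(\mu)=F(\mu+u)-F(\mu)$. For $D=2,3$ and all couplings,
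\begin{align}
\rhovac(\mu,h)-\rhovac(\mu,0)&=\lim_{T\to\infty}\big[p(T;\mu,h)-p(T;\mu,0)\big],\label{lim1}\\
\nabla_u^3\,\rhovac&=\lim_{T\to\infty}\nabla_u^3\,p,\label{lim2}\\
\nabla_u^2\,\rhovac&=\lim_{T\to\infty}\nabla_u^2\,p-
\begin{cases}2|e_2|u^2/\lambda&(D=2)\\0&(D=3).\end{cases}\label{lim3}
\end{align}
For $D=3$ this means that the difference between the two sides tends to zero uniformly in $\epsilon$. No series has to be fitted.

\nobull {\bf Nothing more can be determined.} By power counting, the vacuum counterterms are polynomials in $\mu$ of degree at most $D/2$, independent of $h$. They shift $\rhovac$ and leave $p$ unchanged. Equations \eqref{lim1} and \eqref{lim3} fix $\rhovac$ up to exactly such a polynomial. So does Theorem \ref{thm4}, within the error $R$.

\nobull {\bf The sign.} The vacuum energy appears with a plus sign in $p$, and so with a minus sign in ${\cal F}=-p$. Two sign mismatches are noted in \cite{LeClair}, one with the zero point energy of free fields and one with the classical Toda potential. Both are explained by \eqref{prf}.

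\nobull {\bf The zero mode term.} Even with the sign reversed, the $T^0$ term is not $\rhovac$. In $D=2$ it contains $|e_2|\mu^2/\lambda$, which no counterterm can remove. For $\mu=\kappa^2$, $h=0$ and $\lambda\to0$, this term diverges while $\rhovac\to0$. A term of the form (mass)$^D$/coupling in the expansion is therefore not by itself evidence for a vacuum energy of that form. In $D=3$ the analogous term decays like $1/\log T$. Thus $\nabla_u^2p$ has no asymptotic expansion in powers of $\beta$ with coefficients polynomial in $\log\beta$, the type assumed in \cite{LeClair}.

\nobull {\bf Symmetry breaking is included.} Nothing is assumed about the phase at $T=0$. Theorem \ref{thm3} shows that for every $\mu$ and $\lambda$ the susceptibility is finite at high enough temperature, so that the symmetry is restored.

\nobull {\bf The scaling limit in $D=4$.} For small $\lambda$, the $T=0$ susceptibility $m^{-2}$ diverges like $(\mu-\mu_c)^{-1}|\log(\mu-\mu_c)|^{1/3}$ as $\mu\downarrow\mu_c$, where $\mu_c=O(\lambda^2\epsilon^{-2})$ in the convention \eqref{counter} \cite[Theorem 1.1]{BBS}. Hence $\mu_*=\mu_c$ is allowed in Theorem \ref{thm4} once $\lambda/(\epsilon T)^2$ is small enough. Fix such $\lambda,\epsilon,T$, and let $m\to0$ with $h=O(m^3)$. Then $R=O(m^6|\log m|)$, so \eqref{main} becomes exact on the scale $m^4$ of the vacuum energy.

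\section{Spatially compactified channel: $D=2$}

\subsection{Separating the zero mode}

By \eqref{modular} we need the ground state energy on a small circle of circumference $\beta$. On this circle the free contraction exceeds its value on the line by $\zeta=2\partial_{\kappa^2}(E_C(\beta)/\beta)$. The standard ideal gas expansions are
\beq
\label{freeexp}
\frac{E_C(\beta)}{\beta}=-\frac{\pi}{6\beta^2}+\frac{\kappa}{2\beta}-\frac{\kappa^2\ell}{2}-\frac{\kappa^2}{8\pi}+O(\beta^2),\qquad
\zeta=\frac1{2\kappa\beta}-\ell_\beta,\qquad\ell_\beta=\ell+O(\beta^2).
\eeq

Write $\phi=q+\psi$, where $q$ is constant and $\int_0^\beta\psi\,dx=0$. Let $H'$ be the part of $H_0$ acting on $\psi$, and let $[\ \cdot\ ]$ denote Wick ordering of $\psi$ in the ground state of $H'$. The free variance of $q$ is $1/(2\kappa\beta)$, so
\beq
:\!\phi^2\!:\,=[\phi^2]-\ell_\beta,\qquad :\!\phi^4\!:\,=[\phi^4]-6\ell_\beta[\phi^2]+3\ell_\beta^2 .
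\eeq
Set $\nu=\mu-3\lambda\ell_\beta$ and $v=(\nu-\kappa^2)/\lambda$. Terms linear in $\psi$ integrate to zero, and \eqref{H2} becomes
\beq
\label{split}
H(\beta)=\beta f_0+H_q+H'+V_q ,
\eeq
where, with $X_j=\beta^{-1}\int_0^\beta[\psi^j]\,dx$,
\begin{align}
f_0&=-\frac\pi{6\beta^2}-\frac{\kappa^2}{8\pi}+\frac{3\lambda\ell^2}{4}-\frac{\mu\ell}2+O(\beta^2\ell),\label{f0}\\
H_q&=-\frac{1}{2\beta}\partial_q^2+\beta\Big(\frac\lambda4q^4+\frac\nu2q^2-hq\Big),\\
V_q&=\beta\lambda\Big(\tfrac14X_4+qX_3+\half(3q^2+v)X_2\Big).
\end{align}

\subsection{The non-zero modes}

The zero mode is large when $\beta$ is small, so we need a bound that holds for every $q$.

\begin{lemma}
\label{nelson}
For all real $q$, \ $H'+V_q\geq-c\,\beta\lambda s^3(1+q^4+v^4)$.
\end{lemma}

\begin{proof}
We follow Nelson's stability argument \cite{Simon}, keeping track of $q$. Let $\Ex$ be the gaussian ground state measure of $H'$. All frequencies in $H'$ are at least $2\pi/\beta$. Gross's logarithmic Sobolev inequality \cite{Gross} therefore gives $\Ex(F^2\log F^2)\leq(\beta/\pi)\langle F,H'F\rangle$ for normalized $F$. Combining this with the Gibbs inequality $-\Ex(F^2W)\leq\Ex(F^2\log F^2)+\log\Ex e^{-W}$, we get
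\beq
\label{fed}
H'+V_q\geq-\frac\pi\beta\log\Ex\, e^{-W},\qquad W=\beta V_q/\pi .
\eeq

Let a subscript $N$ denote restriction to Fourier modes $0<|n|\leq N$. We claim that for $A=cs^3(1+q^2+v^2)$, with $c$ large enough,
\beq
\label{three}
\|W\|_2\leq A,\qquad\|W-W_N\|_2\leq AN^{-1/4},\qquad W_N\geq-A(1+\log N)^2 .
\eeq
Rescale the circle to unit length. The covariance $\Gamma$ of $\psi$ has Fourier coefficients at most $1/(4\pi|n|)$. Thus $\Gamma$ and $\Gamma_N$ are bounded in $L^6$ by the Hausdorff-Young inequality. For $j\leq4$ it follows that $\|X_j\|_2\leq c$ and
\beq
\|X_j-X_{j,N}\|_2^2=j!\int(\Gamma^j-\Gamma_N^j)\leq c\|\Gamma-\Gamma_N\|_2\leq cN^{-1/2}.
\eeq
This gives the first two bounds. For the third, let $\gamma=\Gamma_N(0)\leq1+\log N$, and note that $\tfrac14\psi^4+q\psi^3+\tfrac32q^2\psi^2\geq\tfrac1{12}\psi^4$. Undo the Wick ordering and drop the term linear in $\psi_N$, which integrates to zero. The integrand of $\pi W_N/s^3$ is then at least
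\beq
\tfrac1{12}\psi_N^4-\half(3\gamma+|v|)\psi_N^2-\tfrac\gamma2(3q^2+|v|)\geq-\tfrac34(3\gamma+|v|)^2-\tfrac\gamma2(3q^2+|v|).
\eeq
This proves \eqref{three}.

By hypercontractivity, a polynomial $Y$ of degree four in gaussian variables satisfies ${\rm Prob}(|Y|>y\|Y\|_2)\leq ce^{-\sqrt y/c}$. For $y\geq2$ choose $N=\lfloor e^{\sqrt{y-1}-1}\rfloor$. Then $W<-Ay$ forces $|W-W_N|>A$, so
\beq
{\rm Prob}(W<-Ay)\leq ce^{-N^{1/8}/c}\leq ce^{-y^2/c}.
\eeq
Hence $\Ex e^{2W_-}\leq ce^{cA^2}$, where $W_-=\max(0,-W)$. For $A\geq1$ this gives $\log\Ex e^{-W}\leq cA^2$. For $A\leq1$ use $e^{-W}\leq1-W+\half W^2e^{W_-}$, together with $\Ex W=0$ and $\|W\|_4\leq cA$:
\beq
\Ex e^{-W}\leq1+\half\|W\|_4^2\,(\Ex e^{2W_-})^{1/2}\leq1+cA^2 .
\eeq
In both cases \eqref{fed} is at least $-cA^2/\beta$. The lemma follows since $s^6/\beta=\beta\lambda s^3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

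The product of the ground states of $H_q$ and $H'$ is a trial state in which $V_q$ has zero mean. This gives an upper bound on $E_0(\beta)$. Lemma \ref{nelson}, applied at each $q$, gives a lower bound:
\beq
\label{sandwich}
\inf{\rm spec}\big(H_q-c\beta\lambda s^3q^4\big)-c\beta\lambda s^3(1+v^4)\;\leq\;E_0(\beta)-\beta f_0\;\leq\;\inf{\rm spec}\,H_q .
\eeq
After the rescaling $q=x/\sqrt s$, both operators have the form
\beq
\frac s\beta\Big(-\half\partial_x^2+\frac{1-w}4x^4+\frac z2x^2-yx\Big),\qquad z=\frac{\nu s}\lambda,\qquad y=\frac{hs^{3/2}}\lambda,
\eeq
with $w=O(s^3)$ on the left and $w=0$ on the right. All three parameters tend to zero with $\beta$. The perturbations are form bounded relative to the quartic oscillator, whose ground state is simple and isolated. The lowest eigenvalue of the bracket is therefore analytic near the origin \cite{Kato}. It is even in $y$, so it equals $e_0+e_1z+e_2z^2+O(|z|^3+y^2+|w|)$.

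Now divide \eqref{sandwich} by $\beta$, and use $s/\beta^2=\lambda/s^2$ and $\nu,v=O(\ell)$:
\beq
f=f_0+\frac{e_0\lambda}{s^2}+\frac{e_1\nu}{s}+\frac{e_2\nu^2}{\lambda}+O(s\ell^3).
\eeq
Replacing $\ell_\beta$ by $\ell$ in $\nu$ costs $O(\beta^{4/3})$. Together with \eqref{prf} and \eqref{f0}, this is \eqref{main2}. \qed

\section{Thermal channel: screening in any dimension}

In this section the lattice is finite, $f$ is the finite volume free energy density, and expectations are taken at $h=0$. Let
\beq
G(x-y)=\langle\phi(x)\phi(y)\rangle,\qquad\chi=\|G\|_1,\qquad B=\|G\|_2^2 ,
\eeq
and let $U_4$ be the connected four point function. A subscript $\nu$ now means that $\mu_0$ is replaced by a position dependent bare mass squared $\nu(x)$, with partition function $Z_\nu$.

\subsection{Required properties of the lattice theory}

We use four known results, which hold for either sign of the bare mass squared. A general reference is \cite{FFS}.

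\begin{property}[Griffiths and Lebowitz inequalities]
\label{grif}
Expectations of products of fields are non-negative, and do not increase when $\nu$ is increased at any site. Also $U_{4,\nu}\leq0$, so that $0\leq\langle\phi(x)^2;\phi(y)^2\rangle_\nu\leq2G_\nu(x,y)^2$.
\end{property}

\begin{property}[GHS inequality \cite{SG}]
\label{ghs}
The quantity $-\partial_h^2f\geq0$ is largest at $h=0$.
\end{property}

\begin{property}[Skeleton inequalities \cite{skeleton,BFS}]
\label{skel}
With $G_{iz}=G(x_i-z)$,
\beq
0\leq U_4(x_1,\ldots,x_4)+6\lambda\int dz\,G_{1z}G_{2z}G_{3z}G_{4z}\leq18\lambda^2\int dz\,dz'\,G(z-z')^2\big(G_{1z}G_{2z}G_{3z'}G_{4z'}+\text{2 other pairings}\big).
\eeq
Inserted into the Schwinger-Dyson equation, this gives
\beq
\label{SD}
\big(-\Delta+\mu_0+3\lambda G(0)\big)G=\delta_0+6\lambda^2G^3*G-Y,\qquad0\leq Y\leq54\lambda^3Q*G,
\eeq
where $Q=G\cdot(G^2*G^2)$ and $\delta_0$ is the lattice delta function.
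\end{property}

\begin{property}[Random walk representation \cite{BFSp}]
\label{walk}
For a continuous time nearest neighbour path $\omega$, let $\epsilon^D\tau(z)$ be the time spent at $z$, and $|\omega|=\int\tau$ the duration. Let $\CW_{xy}$ be the simple random walk measure on paths from $x$ to $y$ of any duration, normalized so that $\int d\CW_{xy}\,e^{-\int\nu\tau}=(-\Delta+\nu)^{-1}(x,y)$ for positive $\nu$. Then
\beq
G_\nu(x,y)=\int d\CW_{xy}\,w_\nu(\omega),\qquad w_\nu(\omega)=e^{-\int(\nu\tau+\lambda\tau^2)}\,\frac{Z_{\nu+2\lambda\tau}}{Z_\nu}.
\eeq
\end{property}

\subsection{Dependence of the free energy on the couplings}

\begin{lemma}
\label{response}
If $\lambda B\leq\half$, then
\beq
0\leq f(\mu,0)-f(\mu,h)\leq\half\chi h^2,\qquad
\half B(1-3\lambda B)\leq-\partial_\mu^2f(\mu,0)\leq\half B,\qquad
|\partial_\mu^3f(\mu,0)|\leq2\chi B .
\eeq
\end{lemma}

\begin{proof}
The first statement is Property \ref{ghs} integrated twice. For the second, write
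\beq
-\partial_\mu^2f=\tfrac14\int dx\,\big(2G(x)^2+U_4(0,0,x,x)\big).
\eeq
Properties \ref{grif} and \ref{skel} give $-6\lambda B^2\leq\int dx\,U_4(0,0,x,x)\leq0$.

For the third, let a prime denote the derivative under a uniform shift of $\nu$, and define
\beq
K=\sup_{\nu\geq\mu_0}\,\max_z\,\big|\langle\phi(z)^2\rangle_\nu''\big| .
\eeq
On a finite lattice $K<\infty$, since all moments are bounded by their values at $\nu=\mu_0$. As $|\partial_\mu^3f|\leq K/2$, it suffices to show $K\leq4\chi B$.

Let $\nu\geq\mu_0$. The logarithm of the path weight is
\beq
\log w_\nu=-\int(\nu\tau+\lambda\tau^2)-\lambda\int_0^1d\sigma\int dy\,\tau(y)\,\langle\phi(y)^2\rangle_{\nu+2\sigma\lambda\tau}.
\eeq
By Property \ref{grif}, the last expectation satisfies $-B\leq\langle\phi(y)^2\rangle'\leq0$. Therefore $|(\log w_\nu)'|\leq|\omega|$ and $|(\log w_\nu)''|\leq\lambda K|\omega|$, and so
\beq
\label{wpp}
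|w_\nu''|\leq\big(|\omega|^2+\lambda K|\omega|\big)\,w_\nu .
\eeq
On a finite lattice $w_\nu$ has gaussian decay in $|\omega|$, which justifies differentiating under the path integral.

A factor $|\omega|$ amounts to cutting the path at one time, and a factor $|\omega|^2/2$ to cutting it at two ordered times. The weight of a concatenation is $w_\nu(\omega_1\omega_2)=w_\nu(\omega_1)\,w_{\nu+2\lambda\tau_1}(\omega_2)$. Integrate over the pieces starting from the last. Each yields a two point function with bare mass squared at least $\mu_0$, which is at most $G$. Thus
\beq
\int d\CW_{zz}\,w_\nu|\omega|\leq(G*G)(0)=B,\qquad\int d\CW_{zz}\,w_\nu|\omega|^2\leq2(G*G*G)(0)\leq2\chi B .
\eeq
With \eqref{wpp} this gives $K\leq2\chi B+\lambda BK$, and hence $K\leq4\chi B$.
\end{proof}

\subsection{The gap equation}

For $M>0$, let $C=(-\Delta+M^2)^{-1}$ on the torus. Define the purely gaussian quantities
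\beq
b=\|C\|_2^2,\qquad\Sigma=\int C^3,\qquad\Psi=C*C^3-\Sigma\,C,
\eeq
\beq
\label{eta}
\eta=\lambda^2\|\Psi\|_1+\frac{\lambda^2\|\Psi\|_2}{M^2\sqrt b}+\frac{\lambda^3\|C\|_{5/2}^5}{M^2}.
\eeq

\begin{lemma}
\label{screen}
Suppose that $\eta\leq10^{-5}$ and that $M$ solves the gap equation
\beq
\label{gap}
\mu_0=M^2-3\lambda C(0)+6\lambda^2\Sigma .
\eeq
Then $\chi=M^{-2}(1+O(\eta))$, $B=b\,(1+O(\eta))$ and $\lambda B\leq\half$, with numerical constants.
\end{lemma}

\begin{proof}
Use units with $M=1$, so that $\|C\|_1=1$. H\"older's inequality gives $b^3\leq\|C\|_{5/2}^5$, and hence $g\equiv\lambda b\leq\eta^{1/3}$. Define
\beq
E=G-C,\qquad\|F\|_*=\max\big(\|F\|_1,\ \|F\|_\infty/b\big),\qquad n=\|E\|_* .
\eeq
By interpolation, $\|E\|_r\leq n\,b^{1-1/r}$.

Assume for the moment that $n\leq1$. Then $\|G\|_r\leq2\|C\|_r$ for $r=1,2,\tfrac52$. By Young's inequality,
\beq
\label{young}
\|C*F*G\|_*\leq2\|F\|_1
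\eeq
for any $F$. Inserting \eqref{gap} into \eqref{SD} and convolving with $C$ gives
\beq
E=-3\lambda E(0)\,C*G+6\lambda^2C*(G^3-C^3)*G+6\lambda^2\Psi*G-C*Y .
\eeq
We bound the four terms in the norm $\|\cdot\|_*$.
\begin{itemize}
\item The first is at most $6gn$, by \eqref{young}.
\item The second is at most $84g^2n$, because $\|G^3-C^3\|_1\leq\|E\|_\infty\int(G^2+GC+C^2)\leq7b^2n$.
\item The third is at most $12\lambda^2\max(\|\Psi\|_1,\|\Psi\|_2/\sqrt b)$.
\item The fourth is at most $108\lambda^3\|Q\|_1$, and Young's inequality gives $\|Q\|_1\leq\|G\|_{5/2}\|G^2\|_{5/4}^2\leq32\|C\|_{5/2}^5$.
\end{itemize}
Altogether $n\leq(6g+84g^2)n+3456\,\eta$, where $6g+84g^2<\half$. So $n\leq1$ implies $n\leq7000\,\eta\leq0.07$.

To remove the assumption, keep $M$ fixed and raise the coupling from $0$ to $\lambda$, with $\mu_0$ given by \eqref{gap} throughout. The hypothesis on $\eta$ holds along the way. On a finite lattice $n$ varies continuously, and it starts at $0$. It cannot enter $(0.07,1]$, so $n\leq7000\,\eta$ at the end. The claims follow from $\|E\|_1\leq n$, $\|E\|_2\leq n\sqrt b$ and $\lambda B\leq4g$.
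\end{proof}

Suppose now that for all large $L$, and every $\mu$ in an interval containing $\mu_*$, the gap equation has a solution with $\eta\leq10^{-5}$. By Lemmas \ref{response} and \ref{screen} and Taylor's theorem, $-f$ is a quadratic polynomial in $\mu-\mu_*$ plus a remainder, with
\beq
\label{taylor}
A_2=\frac b4\big(1+O(\eta+\lambda b)\big)\Big|_{\mu_*},\qquad|R|\leq c\,\sup\frac{h^2+b\,|\mu-\mu_*|^3}{M^2}.
\eeq
The supremum is over the values of $M$ that occur. As $L\to\infty$, $f$ converges and $R$ stays bounded, so the three coefficients converge along a subsequence. With \eqref{prf} this gives \eqref{main}. It remains to solve \eqref{gap} and to estimate $b$ and $\eta$.

\section{Solution of the gap equation in $D=3$ and $D=4$}

\subsection{Heat kernel bounds}

At fixed $\epsilon$ and $\beta$, the gaussian quantities above converge as $L\to\infty$, uniformly for $M$ in compact subsets of $(0,\infty)$. It is therefore enough to estimate them on the infinite cylinder. There
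\beq
C=\int_0^\infty dt\,e^{-M^2t}P_t,\qquad b=\int_0^\infty dt\,t\,e^{-M^2t}P_t(0),\qquad P_t(x)=k_t^\beta(x_0)\prod_{i=1}^dk_t(x_i).
\eeq
Here $k_t(x)=\epsilon^{-1}e^{-2t/\epsilon^2}I_{x/\epsilon}(2t/\epsilon^2)$ is the one dimensional lattice heat kernel, and $k_t^\beta$ is its periodization. The function $k_t$ is even and decreasing in $|x|$, with total mass $1$ and second moment $2t$. We have
\begin{align}
k_t(0)&=(4\pi t)^{-1/2}\big(1+O(\min(1,\epsilon^2/t))\big),\qquad k_t(0)\leq\epsilon^{-1},\label{k1}\\
k_t^\beta(x)&\leq k_t^\beta(0)=T+O\big(\min(\epsilon^{-1},t^{-1/2})\big),\label{k2}\\
0\leq k_t^\beta(x)-k_t(x)&\leq cT\min(1,T^2t)\qquad(|x|\leq\beta/2),\label{k3}\\
\|P_t(\cdot-z)-P_t\|_1&\leq c\min(1,|z|/\sqrt t).\label{k4}
\end{align}
The first two follow from the Fourier representation. For $t\geq\beta^2$, \eqref{k3} follows from \eqref{k2}. For smaller $t$, sum over the images the bound $k_t(x)\leq ct/|x|^3$, which follows from monotonicity and the second moment. Monotonicity also gives $\|k_t(\cdot-\epsilon)-k_t\|_1=2\epsilon k_t(0)$. Periodization does not increase this norm, and \eqref{k4} follows, with $|z|$ the distance on the cylinder.

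We write $J(x)=C(x)-C_M^\infty(x)\geq0$, for $|x_0|\leq\beta/2$, for the thermal part of the propagator.

\subsection{$D=3$: proof of Theorem \ref{thm3}}

Let $M^2=\theta\lambda T\CL$ with $\tfrac1{10}\leq\theta\leq1$, so that $\lambda\ll M\ll T$. From \eqref{k1}, \eqref{k2} and $\epsilon\leq\beta$,
\beq
\label{b3}
b=\frac{T}{4\pi M^2}\big(1+O(M/T)\big).
\eeq

\medskip\noindent{\bf The parameter $\eta$.} Use units with $M=1$. Then $\|P_t\|_1=1$ and $\|P_t\|_\infty\leq\Pi(t)\equiv cT(1+t^{-3/2})$. It follows that
\beq
\|C\|_{5/2}\leq\int dt\,e^{-t}\,\Pi(t)^{3/5}\leq cT^{3/5}.
\eeq
Equation \eqref{k4} and $\|F\|_2^2\leq\|F\|_1\|F\|_\infty$ bound the $L^1$ and $L^2$ norms of $P_t(\cdot-z)-P_t$ by $c|z|^{1/4}t^{-1/8}$ and $c|z|^{1/4}t^{-1/8}\Pi(t)^{1/2}$ respectively. Both are integrable at $t=0$, so
\beq
\|C(\cdot-z)-C\|_1\leq c|z|^{1/4},\qquad\|C(\cdot-z)-C\|_2\leq c\sqrt T\,|z|^{1/4}.
\eeq
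Next write each factor of $C^3$ as a heat kernel integral, and order the three times. Since $\int P_t(z)|z|^{1/4}dz\leq ct^{1/8}$,
\beq
\int dz\,C(z)^3|z|^{1/4}\leq c\int_{t_1<t_2<t_3}d^3t\;t_1^{1/8}\,\Pi(t_2)\Pi(t_3)\,e^{-t_2-t_3}
\leq c\Big(\int dt\,t^{9/16}\,\Pi(t)\,e^{-t}\Big)^2\leq cT^2 .
\eeq
Now $\Psi=\int dz\,C(z)^3\,[C(\cdot-z)-C]$. Hence $\|\Psi\|_1\leq cT^2$ and $\|\Psi\|_2\leq cT^{5/2}$, uniformly in $\epsilon$. Using \eqref{b3} and restoring $M$,
\beq
\label{eta3}
\eta\leq c\Big(\frac{\lambda T}{M^2}\Big)^2+c\Big(\frac{\lambda T}{M^2}\Big)^3\leq\frac{c}{\CL^2}.
\eeq

\medskip\noindent{\bf The gap equation.} With the counterterm \eqref{counter}, equation \eqref{gap} reads
\beq
\label{gap3}
\mu=M^2-3\lambda J(0)+3\lambda\big(C^\infty_\lambda(0)-C_M^\infty(0)\big)+6\lambda^2(\Sigma-\Sigma_M^\infty)-6\lambda^2(\Sigma^\infty_\lambda-\Sigma^\infty_M).
\eeq
In the heat kernel integral for $J$, times $t\leq\beta^2$ contribute $O(T)$ by \eqref{k3}. For larger times, \eqref{k1} and \eqref{k2} give
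\beq
J(0)=\frac T{4\pi}\int_{\beta^2}^\infty\frac{dt}te^{-M^2t}+O(T)=\frac T{2\pi}\log\frac TM+O(T),\qquad\sup J\leq cT\CL .
\eeq
The last three terms of \eqref{gap3} are each $O(\lambda T)$, for the following reasons.
\begin{itemize}
\item By \eqref{k1}, $0\leq C^\infty_\lambda(0)-C_M^\infty(0)\leq cM$.
\item Periodizing a positive function increases the integral of its cube, and $C^3-(C_M^\infty)^3\leq3C^2J$. Thus $0\leq\Sigma-\Sigma_M^\infty\leq3b\sup J\leq cT/\lambda$.
\item For any mass, $0\leq-\partial_{M^2}\Sigma^\infty_M\leq3\|C_M^\infty\|_2^4\leq c/M^2$. Thus $0\leq\Sigma_\lambda^\infty-\Sigma_M^\infty\leq c\log(M/\lambda)$.
\end{itemize}
Since $\log(T/M)=\half\CL+O(\log\CL)$, the gap equation becomes
\beq
\frac{\mu}{\lambda T}=\Big(\theta-\frac3{4\pi}\Big)\CL+O(\log\CL).
\eeq
The right side is continuous in $\theta$. For large $\CL$ it is below $-1$ at $\theta=\tfrac1{10}$ and above $1$ at $\theta=1$. So for each $|\mu|\leq\lambda T$ there is a solution, and it satisfies
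\beq
M^2\simeq\frac{3\lambda T\CL}{4\pi},\qquad b\simeq\frac1{3\lambda\CL}.
\eeq
By \eqref{eta3}, Lemma \ref{screen} applies and gives $\chi$. Equation \eqref{taylor} gives $A_2$ and $R$. \qed

\subsection{$D=4$: proof of Theorem \ref{thm4}}

Let $M^2=\theta\lambda T^2$ with $\tfrac18\leq\theta\leq\half$, and let $o(1)$ refer to $\delta\to0$. The hypotheses give $\lambda\leq\delta^3$ and $\epsilon M\geq\lambda/c$. From \eqref{k1} and \eqref{k2},
\beq
b=\frac T{8\pi M}+O\Big(\log\frac1{\epsilon M}\Big)=\frac{1+o(1)}{8\pi\sqrt{\theta\lambda}}.
\eeq

\medskip\noindent{\bf The parameter $\eta$.} We have $\|P_t\|_\infty\leq c\min(\epsilon^{-4},\,t^{-2}+Tt^{-3/2})$. Therefore
\beq
\Sigma^{1/3}\leq\int dt\,e^{-M^2t}\|P_t\|_\infty^{2/3}\leq c\big(\epsilon^{-2/3}+T^{2/3}|\log\lambda|\big),
\eeq
and so
\beq
\frac{\lambda^2\Sigma}{M^2}\leq c\Big(\frac\lambda{(\epsilon T)^2}+\lambda|\log\lambda|^3\Big)=o(1).
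\eeq
Young's inequality gives $\|\Psi\|_r\leq2\Sigma\|C\|_r$, and the Cauchy-Schwarz inequality gives $\|C\|_{5/2}^5\leq b\Sigma$. Hence $\eta\leq(4+\lambda b)\lambda^2\Sigma/M^2=o(1)$.

\medskip\noindent{\bf The gap equation.} It now reads
\beq
\mu=M^2-3\lambda J(0)+3\lambda\big(C_0^\infty(0)-C_M^\infty(0)\big)+6\lambda^2\Sigma .
\eeq
By \eqref{k1}, $0\leq C_0^\infty(0)-C_M^\infty(0)\leq cM^2|\log\lambda|=o(T^2)$. In units with $T=1$, both $\epsilon$ and $M$ tend to zero. By \eqref{k3}, the heat kernel integrand of $J(0)$ is bounded by $c\min(1,t)\,t^{-3/2}$. Dominated convergence then gives
\beq
\frac{J(0)}{T^2}\to\int_0^\infty\frac{dt}{(4\pi t)^2}\sum_{n\neq0}e^{-n^2/4t}=\frac1{12}.
\eeq
Thus $\mu/(\lambda T^2)=\theta-\tfrac14+o(1)$. By continuity there is a solution for each $|\mu|\leq\delta\lambda T^2$, with
\beq
M^2\simeq\frac{\lambda T^2}4,\qquad b\simeq\frac1{4\pi\sqrt\lambda}.
\eeq
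Lemma \ref{screen} and equation \eqref{taylor} complete the proof. \qed

\medskip\noindent{\bf Remark.} The ring diagrams of thermal perturbation theory contribute $T(\mu+\lambda T^2/4)^{3/2}/(12\pi)$ to the pressure \cite{DolanJackiw}. The coefficient of $\mu^2$ in this expression is $1/(16\pi\sqrt\lambda)$, in agreement with $A_2$.

\section{Conclusions}

We have proved that the high temperature pressure of $\phi^4$ theory determines its vacuum energy density up to local counterterms. For $D=2$ and $D=3$ there is no restriction on the couplings or on the zero temperature phase. For $D=4$ the result needs a cut-off and weak bare coupling, and it becomes exact in the scaling limit. This establishes the central idea of \cite{LeClair} beyond free and integrable theories. It also shows that the $T^0$ term must have its sign reversed and its zero mode contribution removed before it can be called a vacuum energy.

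\medskip
We end with some limitations and open problems.

\nobull For the cosmological constant, the theorems show that flat space thermodynamics measures all of the non-polynomial dependence of $\rhovac$ on $\mu$ and $h$. It cannot fix the polynomial part, since a shift of that part leaves the pressure unchanged at every temperature. An absolute value requires an additional principle.

\nobull We have proved nothing about QCD. The scalar results do suggest a method. One would compare pressures at different quark masses, with a finite difference of order five to remove polynomials of degree four, instead of fitting a single equation of state to a power series.

\nobull Our proofs for $D>2$ depend on thermal screening and on correlation inequalities for a single field. Some models with several scalars are argued to remain ordered at arbitrarily high temperature \cite{order}. There $f$ would keep a cusp at $h=0$, and it is open what should replace \eqref{lim1}.

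\nobull It would be interesting to remove the condition $\lambda\leq\delta(\epsilon T)^2$ from Theorem \ref{thm4}. This presumably requires a version of the renormalization group of \cite{BBS} on the cylinder.

\end{document}
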